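\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsfonts,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\tp}{{\mathbb T}{\mathbb P}}
\newcommand{\Fbar}{\overline{\mathbb F}}
\newcommand{\OO}{\mathcal O}
\newcommand{\G}{\mathcal G}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ord}{\operatorname{ord}}

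\begin{document}

\title{Tropical limits and actions on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be the fundamental group of the dual complex of a projective semistable degeneration with residue characteristic $p\ge 0$. We show that every action of $\Gamma$ on a tree without a fixed point comes from a cocompact action on a locally finite tree whose closure is locally a pro-$p$ group. As a consequence, there is a smooth projective tropical surface, with all matroids realizable, that is not homotopy equivalent to the dual complex of such a degeneration in any characteristic.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Fundamental groups of tropical limits}
By a {\em degeneration} we mean a projective strictly semistable scheme $\mathcal Z$ over a complete discrete valuation ring with algebraically closed residue field $k$. Thus $\mathcal Z$ is regular, and its central fiber, assumed connected, is a reduced simple normal crossing divisor. The dual complex $\Delta$ of the central fiber is a deformation retract of the Berkovich space of the generic fiber \cite{Be}.

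The main example is a family of complex projective varieties whose tropical limit is a smooth tropical variety $X\subset\tp^N$. Itenberg, Katzarkov, Mikhalkin and Zharkov \cite[Section 4]{IKMZ} extend such a family to a degeneration whose dual complex is a deformation retract of $X$. They use it to prove that the tropical homology of $X$ computes the Hodge numbers of the family.

This paper concerns the non-abelian invariant $\pi_1(\Delta)$. For projective normal crossing varieties which are not required to be central fibers, every finitely presented group occurs \cite{KK}. For degenerations we find a strong restriction, and it depends on the characteristic of $k$.

All trees below are simplicial, and they are subdivided so that groups act without inversions. For $p=0$, a {\em pro-$p$ group} means the trivial group.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\Delta$ be the dual complex of a degeneration with residue characteristic $p\ge0$. Suppose that $\Gamma=\pi_1(\Delta)$ acts on a tree $T$ without a global fixed point. Then there are a locally finite tree $S$ with a cocompact action of $\Gamma$ and an equivariant continuous map $S\to T$ such that
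\begin{enumerate}
\item the vertex stabilizers of $S$ are finitely generated;
\item each of them has a subgroup of finite index whose closure in $\Aut(S)$ is a pro-$p$ group.
\end{enumerate}
\end{theorem}

A topological group is {\em locally pro-$p$} if it has an open pro-$p$ subgroup. By a {\em lattice in $T_1\times T_2$} we mean a torsion-free, discrete and cocompact subgroup of $\Aut(T_1)\times\Aut(T_2)$, where $T_1$ and $T_2$ are locally finite trees with all valencies at least $3$.

\begin{corollary}\label{cor:main}
Let $\Gamma$ and $p$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item If $p=0$, then every minimal action of $\Gamma$ on a tree factors through a virtually free quotient with finitely generated kernel.
\item If $\Gamma$ has more than one end, then it is virtually free.
\item Let $F$ be a non-Archimedean local field of residue characteristic different from $p$. Then every representation $\Gamma\to\PGL_2(F)$ with unbounded and Zariski dense image factors through a virtually free group.
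\item If $\Gamma$ is a lattice in $T_1\times T_2$, then the closures of its projections to $\Aut(T_1)$ and $\Aut(T_2)$ are both locally pro-$p$.
\end{enumerate}
\end{corollary}

The closest earlier result is the theorem of Gromov and Schoen \cite{GS}: non-elementary actions of K\"ahler groups on trees come from fibrations over curves. Part (1) of the corollary is its counterpart for dual complexes. For $p>0$ that statement is false. Indeed, let $F_1$ and $F_2$ be finite extensions of $\Q_p$. The quotient of a product of two Drinfeld half-planes by an irreducible torsion-free cocompact lattice in $\PGL_2(F_1)\times\PGL_2(F_2)$ is a projective surface, cf.\ \cite{Va}. The fundamental group of its skeleton is this lattice, whose projections are not discrete. Theorem \ref{thm:main} says that pro-$p$ groups account for the whole failure.

The proof takes place on the central fiber. It starts from a combinatorial harmonic map to $T$ in the sense of Wang \cite{Wa} and Izeki--Nayatani \cite{IN}. We apply Garland's method \cite{Ga} to this map, with the Hodge index theorem in place of a spectral gap (see \cite{Ca} for this local condition on dual complexes). The harmonic map then produces a tree of algebraic curves, and the pro-$p$ groups appear as their wild inertia groups (see Theorem \ref{thm:forest}).

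\subsection{Homotopy types of smooth tropical varieties}
Smooth projective tropical varieties are defined without reference to a family. They satisfy Poincar\'e duality \cite{JSS}, as well as the hard Lefschetz theorem, the Hodge--Riemann relations and the monodromy-weight property \cite{AP}, whether or not they are limits. The familiar obstructions to being a limit concern a non-realizable matroid or a particular embedding, see e.g.\ \cite{BS}. The homotopy type turns out to be an obstruction as well.

\begin{theorem}\label{thm:surface}
There is a smooth regular projective $\Q$-tropical surface $X\subset\tp^N$, in the sense of \cite{IKMZ}, with the following properties.
\begin{enumerate}
\item All its local matroids are realizable over every infinite field.
\item No subgroup of finite index in $\pi_1(X)$ is the fundamental group of the dual complex of a degeneration, of any dimension and any characteristic.
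\end{enumerate}
In particular, no finite covering of $X$ is homotopy equivalent to a smooth tropical limit of complex varieties.
\end{theorem}

This is a tropical analog of Voisin's examples \cite{Vo} of K\"ahler manifolds not homotopy equivalent to projective ones. The group $\pi_1(X)$ is a lattice in $\PGL_2(\Q_5)\times\PGL_2(\Q_{13})$. One factor requires $p=5$ and the other requires $p=13$.

\begin{remark}
Theorem \ref{thm:main} gives a necessary condition, and we do not characterize the groups that occur. For $p=0$ it applies to every smooth projective variety after a finite extension of the ground field \cite{KKMS}. For $p>0$ the existence of a projective strictly semistable model is an assumption.
\end{remark}

\section{Tropical surfaces from products of trees}

The goal of this section is the following statement. The construction uses tropical modifications \cite{Mi}. See \cite{Je} for smooth embeddings of Mumford curves.

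\begin{proposition}\label{prop:embedding}
Let $\Gamma$ be a lattice in $T_1\times T_2$ which preserves the bipartitions of the vertices of $T_1$ and $T_2$. Then $\Sigma=(T_1\times T_2)/\Gamma$ is a deformation retract of a smooth regular projective $\Q$-tropical surface whose local matroids are realizable over every infinite field.
\end{proposition}

\subsection{The square complex}
Let $L_r\subset\R^{r-1}$ be the standard tropical line with $r$ rays, so that $L_2=\R$. The square complex $\Sigma$ is locally isomorphic to products $L_r\times L_s$, and this defines integral affine functions on it. The integral linear functions on $L_r$ are generated by the functions $h_{\alpha\beta}$ with slope $1$ on the ray $\alpha$, slope $-1$ on the ray $\beta$, and slope $0$ on the other rays.

The bipartitions give a map $\Sigma\to[0,1]^2$ which is an isomorphism on each square. The {\em type} of a vertex is the corner to which it is mapped. Once a type is chosen, we use the coordinates $x,y\in[0,1]$ which vanish at that corner. The set $\{x<1,\ y<1\}\subset\Sigma$ is then the disjoint union of the open stars of the vertices of this type. If $\alpha$ is a horizontal edge at such a vertex, the {\em page} $\alpha$ is the part of the star covered by the squares adjacent to $\alpha$.

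\subsection{Tropical coordinates}
Choose a type, numbers $0<a_1<a_2$ and $0<b_1<b_2$, and a small $\eta>0$. Put
$$\Theta=\max_{0\le i,j\le2}\Bigl\{ix+jy-\sum_{l\le i}a_l-\sum_{l\le j}b_l+\eta ij\Bigr\}.$$
The corner locus of $\Theta$ in the unit square is a smooth tropical curve. It is obtained from the four lines $x=a_i$, $y=b_j$ by replacing each crossing with a short slanted edge. We use three kinds of functions on $\Sigma$.

\begin{itemize}
\item The {\em plain} function of a given type is $\Theta-x-y$, where all $a_i,b_j$ lie in $I=(0.70,0.71)$.
\item Let $\alpha\neq\beta$ be horizontal edges at a vertex $v$. Use the type of $v$, and take $a_1=2\delta$ and $a_2,b_1,b_2\in I$, where $\delta$ is small and $\eta$ is much smaller. The {\em horizontal} function of $(v,\alpha,\beta)$ equals
$$\max\{\Theta,\ h_{\alpha\beta}+\delta\}-x-y$$
on the open star of $v$, and $\Theta-x-y$ elsewhere. The two expressions agree where $x\ge0.9$ or $y\ge0.9$.
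\item The {\em vertical} functions are defined in the same way, with $x$ and $y$ exchanged.
\end{itemize}

A {\em batch} consists of one plain function for each type and one horizontal or vertical function for each triple $(v,\alpha,\beta)$. Let $F_0,\dots,F_N$ be the functions of five batches, each function with its own generic rational parameters. The parameters in $I$ are chosen first, then the numbers $\delta$, and then the numbers $\eta$. Locally on $\Sigma$, after adding a function independent of $i$, each $F_i$ is a maximum of integral affine functions. Let $V_i\subset\Sigma$ be the locus where this maximum is not affine.

\begin{lemma}\label{lem:curves}
The curves $V_i$ miss the vertices of $\Sigma$ and are smooth tropical curves inside the squares. Where $V_i$ meets an edge of $\Sigma$ with local coordinate $z$, it is the corner locus of $\max\{0,z\}$ or of $\max\{h_{\alpha\beta},z\}$. Two of the curves meet only inside the squares, transversally and with multiplicity one. No three of them have a common point.
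\end{lemma}

\begin{proof}
Consider a horizontal function, and label the monomials by their slopes. On the page $\alpha$, the term $h_{\alpha\beta}+\delta$ raises the monomial $(1,0)$ by $3\delta$ and hides $(0,0)$. This leaves a vertex dual to the triangle $(1,0),(0,1),(1,1)$. On the page $\beta$ it adds a vertex dual to $(-1,0),(0,0),(0,1)$. On the other pages it raises $(0,0)$ by $\delta$. All dual triangles are unimodular. On all pages the curve reaches the edge $x=0$ at $y=b_1+\delta$, where it is the corner locus of $\max\{h_{\alpha\beta},y-b_1-\delta\}$. All remaining intersections with edges are of the first kind.

The slanted edges of $V_i$ lie over small neighborhoods of the four crossing points of its lines. These neighborhoods are disjoint for different $i$. By genericity, two curves meet only at interior points of their edges inside the squares, and there are no triple points. One of the two edges is horizontal or vertical, and the other has direction $(1,0)$, $(0,1)$ or $(1,\pm1)$. Hence the multiplicity is one.
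\end{proof}

\begin{lemma}\label{lem:separate}
The differences of the functions in one batch separate the points of $\Sigma$. At a point which lies on no curve of the batch, they generate all integral affine functions modulo constants.
\end{lemma}

\begin{proof}
Given $P\in\Sigma$, choose the type so that $x(P),y(P)\le1/2$. Let $G$ be the plain function of this type. For the horizontal function $F$ of a triple $(v,\alpha,\beta)$ of this type, put $g_{v\alpha\beta}=F-G-\delta$. We have $|g_{v\alpha\beta}-\min\{x,0.7\}|<0.1$ on the whole of $\Sigma$. On the region $\{x<0.6,\ y<0.6\}$ we have
$$g_{v\alpha\beta}=\max\{-\delta,\ x-3\delta,\ h_{\alpha\beta}\},$$
where the last term is omitted outside the star of $v$. So on this region $g_{v\alpha\beta}\le x$, with equality exactly on the page $\alpha$.

Suppose that all differences take the same values at $P$ and $P'$. Some $g_{v\alpha\beta}(P')$ equals $x(P)\le 1/2$, so $x(P')<0.6$. Similarly $y(P')<0.6$. On this region, the maximum of the functions $g_{v\alpha\beta}$ is $x$, and the triples attaining it determine the vertex and the pages containing the point. Together with the vertical functions this gives $P=P'$.

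Let $P$ be in the star of $v$. If $x(P)>0$, then one of the $g_{v\alpha\beta}$ equals $x$ near $P$. If $x(P)=0$, then $g_{v\alpha\beta}=h_{\alpha\beta}$ near $P$ for all $\alpha\ne\beta$. The same holds for $y$, which proves the second claim.
\end{proof}

\subsection{The embedding}
\begin{proof}[Proof of Proposition \ref{prop:embedding}]
Put
$$\widehat\Sigma=\{(P,r)\in\Sigma\times[0,\infty]^{N+1}\ :\ r_i=0\text{ unless }P\in V_i\}.$$
This compact space deformation retracts onto $\Sigma$. Map it to $\tp^N$ by $(P,r)\mapsto(F_0(P)-r_0:\dots:F_N(P)-r_N)$, and let $X$ be the image.

Suppose that $(P,r)$ and $(P',r')$ have the same image. At most four curves pass through $P$ or $P'$, so some batch has no such curve. Lemma \ref{lem:separate} gives $P=P'$, and then $r=r'$. Thus $X$ is homeomorphic to $\widehat\Sigma$. Subdivide $\Sigma$ into convex cells compatibly with the curves. Each mobile face of $X$ is then the closure of the sum of a rational polytope and a divisorial cone, so $X$ is a regular $\Q$-polyhedral complex.

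It remains to check smoothness. Near $P$, the differences of the coordinates with $P\notin V_i$ are integral affine functions on $\Sigma$, and they generate all such functions. Hence, after an integral affine change of coordinates, $X$ is near $(P,0)$ the modification of a chart $L_r\times L_s$ along the curves through $P$. By Lemma \ref{lem:curves} there are three possible outcomes:
\begin{itemize}
\item a product of two standard tropical lines;
\item the standard tropical plane in $\R^3$;
\item the modification of $L_r\times\R$ along $\max\{h_{\alpha\beta},z\}$.
\end{itemize}
Each is the Bergman fan of a line arrangement which exists over every infinite field. In the last case, the arrangement in the affine plane with coordinates $\xi,\zeta$ consists of the lines $\zeta=0$, $\zeta=\xi$ and $r-1$ lines $\xi=\mathrm{const}$, one of which is $\xi=0$. The fans at the other mobile points of $X$ are stars in these fans.
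\end{proof}

\section{Degenerations and harmonic maps to trees}

Fix a degeneration $\mathcal Z$ of relative dimension $n$ and an ample class $H$ on its central fiber. Multiplying by $\PP^1$, we may assume that $n\ge2$. A simplex $\sigma$ of $\Delta$ corresponds to a smooth projective stratum $Z_\sigma$. Let $m_\sigma>0$ be its degree with respect to $H$. We use the same notation for the simplices of the universal covering $\tD$. For an edge $\varepsilon$ with vertices $v,w$, the triple point formula gives
\begin{equation}\label{eq:triple}
(Z_\varepsilon^2H^{n-2})_{Z_v}+(Z_\varepsilon^2H^{n-2})_{Z_w}=-\sum_{\tau\supset\varepsilon}m_\tau,
\end{equation}
where $\tau$ runs over triangles. We use the Hodge index theorem in the following form \cite{Kl}. If $D$ is a real divisor on $Z_v$ with $DH^{n-1}=0$, then $D^2H^{n-2}\le0$, and equality holds only if $D$ is numerically trivial. We write $D\equiv0$ in that case.

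\subsection{Harmonic maps}
Let $\Gamma$ act on a tree $T$ whose edges have length $1$. Let $f$ be an equivariant map from the vertices of $\tD$ to the points of $T$. For an edge $\varepsilon$, denote by $d_\varepsilon(f)$ the distance between the images of its vertices. The {\em energy} of $f$ is
$$E(f)=\sum_{\varepsilon\subset\Delta}m_\varepsilon d_\varepsilon(f)^2.$$

\begin{definition}
The map $f$ is {\em harmonic} if it minimizes the energy and its values are rational points of edges of $T$.
\end{definition}

Harmonic maps always exist. Indeed, the equivariant maps form a product of copies of $T$, which is a union of cubes. On each cube $d_\varepsilon=|\pm x_v\pm x_w+N_\varepsilon|$ with $N_\varepsilon\in\Z$. On the cubes where $E$ takes a value below a given constant, the integers $N_\varepsilon$ are bounded. So only finitely many convex quadratic functions have to be compared, and each attains its minimum on the cube at a rational point.

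For a vertex $v$ of $\tD$ and a tangent direction $a$ of $T$ at $f(v)$, put
$$D_{v,a}=\sum d_\varepsilon(f)\,Z_\varepsilon .$$
The sum is over the edges $\varepsilon$ at $v$ whose other vertex is mapped in the direction $a$ from $f(v)$. We only consider the directions for which this divisor on $Z_v$ is non-zero.

\begin{proposition}\label{prop:flat}
Let $f$ be harmonic.
\begin{enumerate}
\item The vertices of each simplex are mapped into a segment of $T$.
\item For each vertex $v$ there are non-zero rational numbers $c_a$ such that $\sum c_aD_{v,a}\equiv0$, and $c_a=-c_b$ whenever two sides of a triangle at $v$ go in distinct directions $a$ and $b$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $v$ and put $\mu_a=D_{v,a}H^{n-1}$. Moving $f(v)$ in the direction $a$ does not decrease the energy, so $\mu_a\le\sum_{b\ne a}\mu_b$. Hence the numbers $\mu_a$ are the side lengths of a closed, possibly degenerate, plane polygon. In other words, there are unit vectors $\nu_a\in\R^2$ with $\sum\mu_a\nu_a=0$.

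For an edge $\varepsilon$ at $v$ going in the direction $a$, put $\xi_{v,\varepsilon}=d_\varepsilon\nu_a$. Put $\xi_{v,\varepsilon}=0$ if $d_\varepsilon=0$. Both coordinates of the $\R^2$-valued divisor
$$D_v=\sum_\varepsilon\xi_{v,\varepsilon}Z_\varepsilon=\sum_a\nu_aD_{v,a}$$
have degree zero. Let $q_v$ be the sum of the numbers $D^2H^{n-2}$ over these two coordinates $D$. By the Hodge index theorem $q_v\le0$, with equality only if $D_v\equiv0$.

Make these choices once for each vertex of $\Delta$ and add up. By \eqref{eq:triple},
$$\sum_vq_v=\sum_\tau m_\tau\Bigl(\sum_{v\in\tau}2\langle\xi_{v,\varepsilon},\xi_{v,\varepsilon'}\rangle-\sum_{\varepsilon\subset\tau}d_\varepsilon^2\Bigr)
=\sum_\tau m_\tau\sum_{v\in\tau}\bigl(d_{\varepsilon''}^2-|\xi_{v,\varepsilon}-\xi_{v,\varepsilon'}|^2\bigr).$$
Here $\varepsilon,\varepsilon'$ are the sides of the triangle $\tau$ at $v$, and $\varepsilon''$ is the third side.

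If $\varepsilon$ and $\varepsilon'$ go in distinct directions, then $d_{\varepsilon''}=d_\varepsilon+d_{\varepsilon'}\ge|\xi_{v,\varepsilon}-\xi_{v,\varepsilon'}|$. Otherwise $d_{\varepsilon''}\ge|d_\varepsilon-d_{\varepsilon'}|=|\xi_{v,\varepsilon}-\xi_{v,\varepsilon'}|$. So every term on the right is non-negative, and therefore all terms on both sides vanish.

In both cases the vertices of $\tau$ are then mapped into a segment. A finite subset of a tree whose triples lie on segments lies on a segment, which proves (1). In the first case, equality also forces $\nu_a=-\nu_b$. Applying a generic linear form to the vectors $\nu_a$ gives a real solution of the equations in (2) with no zero entries. The equations have rational coefficients, so they have a rational solution with no zero entries.
\end{proof}

By part (1), a harmonic map extends to an equivariant map $f:\tD\to T$ which is affine on each simplex.

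\subsection{The forest of a harmonic map}\label{sec:forest}
Let $f$ be harmonic and non-constant. Subdivide the edges of $T$ into equal parts and rescale, so that vertices of $\tD$ are mapped to vertices. Cut the simplices of $\tD$ along the preimages of the vertices of $T$. This gives a $\Gamma$-invariant rational polyhedral subdivision of $\tD$. Each cell is mapped either to a vertex or onto an edge, and in the second case we call it {\em steep}.

A {\em band} is a connected component of the preimage of an open edge of $T$. Each steep cell belongs to one band. A {\em junction} is a connected component of the subcomplex formed by the non-steep faces of steep cells. The faces of the cells of a band over one end of its edge form a connected set. So each of the two ends of a band lies in a single junction.

\begin{definition}
The graph $\G_f$ has the junctions as vertices and the bands as edges. The {\em support} of $f$ is the union of the closed simplices of $\tD$ on which $f$ is not constant.
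\end{definition}

The support is the union of the bands and the junctions. Hence its connected components $Y$ correspond to the connected components $S_Y$ of $\G_f$. The stabilizer $\Gamma_Y$ of $Y$ acts cocompactly on $Y$ and on $S_Y$. The stabilizer $\Gamma_A$ of a junction $A$ acts on $A$ freely and cocompactly, so it is finitely generated.

Contracting each connected component of each fiber of $f$ gives a graph $R_f$ and a factorization $\tD\to R_f\to T$. Since $\tD$ is simply connected, $R_f$ is a tree. The natural map $\G_f\to R_f$ is bijective on edges, so $\G_f$ is a forest.

\begin{theorem}\label{thm:forest}
Let $f$ be a non-constant harmonic map to a tree $T$.
\begin{enumerate}
\item Each vertex of $\G_f$ has finite valency, and the adjacent edges have at least two distinct images in $T$.
\item The stabilizer of an edge of a component $S_Y$ has a subgroup of finite index whose closure in $\Aut(S_Y)$ is a pro-$p$ group.
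\end{enumerate}
\end{theorem}

We postpone the proof to Section \ref{sec:proof} and first deduce the results of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider all trees $T'$ with an action of $\Gamma$ and an equivariant continuous map to $T$, and all harmonic maps to these trees. Such maps are non-constant, because $\Gamma$ fixes no point of $T$. As $\Delta$ is finite, there is one of them, $f:\tD\to T'$, with maximal support. By Theorem \ref{thm:forest} it suffices to prove that $\G_f$ is connected, since then we can take $S=\G_f$.

Form a graph $R^+$ from the disjoint union of $\G_f$ and the set of vertices of $R_f$, by joining each vertex of $\G_f$ to its image in $R_f$ with a new edge. The new edges form disjoint stars, and contracting them gives $R_f$. So $R^+$ is a tree. It maps equivariantly to $T$, and it contains the trees $S_Y$ as disjoint subtrees.

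Give the new edges length $1/M$. Up to subdivision and rescaling, $R^+$ is again a tree with unit edges. Let $g$ be a harmonic map to $R^+$, and let $\bar g$ be its composition with the map $R^+\to T'$, which does not increase distances. A fixed equivariant lift of $f$ to $R^+$ on the vertices of $\tD$ shows that
$$E(\bar g)\le E(g)\le E(f)+O(1/M).$$
The distance in a tree is convex. So for the map to $T'$ halfway between $f$ and $\bar g$, the distances $d_\varepsilon$ are at most $(d_\varepsilon(f)+d_\varepsilon(\bar g))/2$. Its energy is at least $E(f)$, and therefore
$$\sum_\varepsilon m_\varepsilon\bigl(d_\varepsilon(f)-d_\varepsilon(\bar g)\bigr)^2\le2\bigl(E(\bar g)-E(f)\bigr)=O(1/M).$$
For large $M$ the support of $g$ thus contains the support of $f$. By maximality, they are equal.

Let $Y$ be a component of this support. By Theorem \ref{thm:forest}(1), applied to $g$ and to $f$, the subtrees $g(Y)$ and $S_Y$ of $R^+$ have no leaves and are not points. The group $\Gamma_Y$ acts cocompactly on both. Hence both coincide with the unique minimal $\Gamma_Y$-invariant subtree of $R^+$.

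The map $g$ is constant on each simplex not contained in its support. So the connected set $g(\tD)$ is the union of the disjoint subtrees $S_Y$. There is thus only one of them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
In each case we apply Theorem \ref{thm:main} to a tree $T$. Let $N$ be a subgroup of finite index in a vertex stabilizer of $S$ with pro-$p$ closure. Since $S$ is locally finite, $N$ is commensurable with all point stabilizers of $S$. Each element of $N$ has cycles of $p$-power length on $S$, and hence on the image of $S$ in $T$ (of length $1$ if $p=0$). Recall that a group acting cocompactly on a tree with finite stabilizers is virtually free.

(1) We may assume that $T$ is not a point. By minimality $S\to T$ is onto. The kernel of the action on $S$ contains $N$, so it has finite index in the vertex stabilizers.

(2) By Stallings' theorem, $\Gamma$ acts on a tree $T$ with finite edge stabilizers and no fixed point. Some point of $S$ is mapped to the interior of an edge. So all stabilizers of $S$ are finite.

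(3) Let $\rho$ be the representation, $T$ the Bruhat--Tits tree, and $\ell$ the residue characteristic of $F$. By Zariski density, the image of $S$ has at least three ends. A subgroup of finite index in $\rho(N)$ lies in a pro-$\ell$ group. Since $\ell\ne p$, it acts trivially on the image of $S$. It then fixes three points of $\PP^1(F)$ and is trivial. So $\ker\rho$ meets each vertex stabilizer of $S$ in a subgroup of finite index. These intersections generate a normal subgroup $\Gamma_0\subset\ker\rho$. The quotient $S/\Gamma_0$ is a tree, and $\Gamma/\Gamma_0$ acts on it cocompactly with finite stabilizers.

(4) Take $T=T_1$. The action is minimal, so $S\to T_1$ is onto. The group $N$ lies in the stabilizer $\Lambda$ of a vertex of $T_1$. This stabilizer acts freely and cocompactly on $T_2$, so it is a finitely generated free group. The subgroup $N$ is finitely generated and commensurable with all its conjugates. It is non-trivial, because $\Gamma$ has one end and so is not virtually free. By M.~Hall's theorem \cite{Ha}, $N$ is a free factor of a subgroup of finite index in $\Lambda$. A proper free factor meets some conjugate trivially, so $N$ has finite index in $\Lambda$. Thus the closure of $N$ in $\Aut(T_1)$ is an open pro-$p$ subgroup of the closure of $\Gamma$. The same applies to $T_2$.
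\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
The Hamilton quaternions give a torsion-free cocompact lattice in $\PGL_2(\Q_5)\times\PGL_2(\Q_{13})$ whose projections have closures containing $\PSL_2(\Q_5)$ and $\PSL_2(\Q_{13})$, see \cite{Mo,BM}. These two groups are infinite and simple, so the property passes to subgroups of finite index. Choose such a subgroup preserving the bipartitions of the two Bruhat--Tits trees, and let $X$ be the surface given by Proposition \ref{prop:embedding}.

The group $\PSL_2(\Q_\ell)$ is locally pro-$p$ only for $p=\ell$. So Corollary \ref{cor:main}(4) excludes all subgroups of finite index in $\pi_1(X)$, for every $p$.
\end{proof}

\section{Proof of Theorem \ref{thm:forest}}\label{sec:proof}
We attach an algebraic curve $C_A$ to each junction $A$. The stabilizer $\Gamma_A$ acts on it through a finite group, and the bands at $A$ give distinct points of $C_A$. A band thus gives points on two curves. We show that the tame inertia characters at these two points have the same kernel (Proposition \ref{prop:inertia}). Only wild inertia is left to pass from one vertex of $\G_f$ to the next.

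\subsection{Notations}
From now on, vertices, edges and cells refer to the subdivision of Section \ref{sec:forest}. After a ramified base change, its vertices are integral. It then defines a proper toroidal modification of $\mathcal Z$ with reduced central fiber \cite{KKMS}. A cell $\sigma$ gives a normal proper variety $W_\sigma$, which depends only on the $\Gamma$-orbit of $\sigma$. We use the following standard facts.

\begin{itemize}
\item Inside $W_v$, the intersection $W_\sigma\cap W_{\sigma'}$ is the union of the strata $W_\tau$ with $\tau\supset\sigma\cup\sigma'$.
\item A function $\varphi$ on the open star of $\sigma$, integral affine on each cell, defines a vertical Cartier divisor near $W_\sigma$. Let $\mathcal L_\sigma(\varphi)$ be the restriction of its fractional ideal sheaf to $W_\sigma$. These line bundles are additive in $\varphi$, compatible with restriction to smaller strata, and trivialized by powers of a fixed uniformizer for constant $\varphi$.
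\item If $\varphi$ vanishes on $\sigma$, then $\mathcal L_\sigma(\varphi)=\OO(-\dv_\sigma\varphi)$ for a boundary divisor $\dv_\sigma\varphi$ on $W_\sigma$. If moreover $\varphi\ge0$, this divisor is effective and supported on the union of the $W_\tau$ with $\varphi|_\tau\ne0$.
\item Functions with rational slopes give $\Q$-divisors in the same way. If $\varphi(v)=0$ and $\dv_v\varphi$ is Cartier, then $\varphi$ is integral on all cells at $v$.
\end{itemize}

Let $A$ be a junction and $e$ a band with an end in $A$. Let $\lambda_e$ be the function near $A$ equal to $\dist(f,f(A))$ on the cells of $e$ and to $0$ on the other cells. For a cell $\sigma\subset A$ put $D_{\sigma,e}=\dv_\sigma\lambda_e$. This $\Q$-divisor is non-zero exactly when $\sigma$ is a face of a cell of $e$. We then say that $e$ {\em touches} $\sigma$. For different bands these divisors are disjoint.

\begin{lemma}\label{lem:relation}
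Let $v$ be a vertex of a junction. There are non-zero rational numbers $c_e$, indexed by the bands touching $v$ and depending only on the edge $f(e)$, such that $\sum c_eD_{v,e}\equiv0$.
\end{lemma}

\begin{proof}
If $v$ is a vertex of the original triangulation, put $w=v$. Otherwise $v$ is interior to an original edge on which $f$ is not constant, and we let $w$ be an end of that edge. Take the numbers $c_a$ of Proposition \ref{prop:flat} at $w$. Let $\psi$ be the function on $T$ equal to $c_a\dist(f(w),\cdot)$ on the branch in the direction $a$.

By that proposition, $\psi\circ f$ is affine on the original simplices at $w$, and its divisor is numerically trivial on $Z_w$. The variety $W_v$ is mapped into $Z_w$. Pulling back, we get $\dv_v\bigl(\psi\circ f-\psi(f(v))\bigr)\equiv0$. This divisor is $\sum c_eD_{v,e}$, where $c_e\neq 0$ is the slope of $\psi$ along $f(e)$.
\end{proof}

The forest $\G_f$ and the action on it are combinatorial. The rest of the proof uses only the varieties $W_\sigma$, the structures listed above and Lemma \ref{lem:relation}. These finitely many data are defined over a finitely generated subring of $k$, and they keep their properties at all closed points of a dense open subset of its spectrum. So if $p>0$ we may replace $k$ by $\Fbar_p$.

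If $p=0$, we may replace $k$ by $\Fbar_\ell$ for any large prime $\ell$. Part (2) of the theorem for two different primes gives two subgroups of finite index whose intersection acts trivially on $S_Y$. This is part (2) for $p=0$.

Hence we assume that $k=\Fbar_p$. Then $k^*$ is a torsion group. Numerically trivial line bundles on proper $k$-varieties are torsion as well, since they are the $k$-points of a group scheme of finite type \cite{Kl}.

\subsection{The curve of a junction}
The next lemma is a simple case of the principle that disjoint proportional divisors come from a curve, cf.\ \cite{To}.

\begin{lemma}\label{lem:function}
Let $A$ be a junction.
\begin{enumerate}
\item Every band with an end in $A$ touches every vertex of $A$.
\item There are non-zero integers $n_e$ and morphisms $u_v:W_v\to\PP^1$, for the vertices $v\in A$, with $\dv u_v=\sum n_eD_{v,e}$. For each edge $\sigma\subset A$ with vertices $v,w$, the restrictions of $u_v$ and $u_w$ to $W_\sigma$ are equal and non-constant.
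\item The family $u=(u_v)$ is invariant under a subgroup of finite index in $\Gamma_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
A multiple of the divisor in Lemma \ref{lem:relation} is principal. Its positive and negative parts are disjoint, so it defines a morphism $W_v\to\PP^1$. Let $\pi_v:W_v\to C_v$ be its Stein factorization. The fibers of $\pi_v$ are connected and the divisors $D_{v,e}$ are disjoint. Hence each $D_{v,e}$ is the pull-back of a $\Q$-divisor on the smooth curve $C_v$.

Let $\sigma\subset A$ be an edge with vertices $v,w$. It is a face of a steep cell and is not steep itself. So $W_\sigma$ meets one of the divisors $D_{v,e}$ without being contained in it. Therefore $W_\sigma$ maps onto $C_v$ and meets every non-zero $D_{v,e}$. It follows that a band touching $v$ touches $\sigma$ and $w$. This proves (1).

Take the numbers $c_e$ of Lemma \ref{lem:relation} at one vertex of $A$, and put $B_v=\sum c_eD_{v,e}$ for all vertices $v\in A$. This divisor is pulled back from $C_v$, so it is numerically trivial if and only if its restriction to $W_\sigma$ is. Since $B_v$ and $B_w$ have the same restriction to $W_\sigma$, all $B_v$ are numerically trivial.

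By (1), there are finitely many bands at $A$. The subgroup $\Gamma'\subset\Gamma_A$ fixing all of them has finite index, and it acts freely and cocompactly on $A$. So we can choose $m>0$ and a $\Gamma'$-invariant family of functions $u_v$ with divisors $mB_v$. On $W_\sigma$ the ratio $u_v/u_w$ is a constant. Only finitely many constants occur, and they are roots of unity. Raising all $u_v$ to a suitable common power proves (2) and (3).
\end{proof}

Part (1) of Theorem \ref{thm:forest} follows. The valency is finite by Lemma \ref{lem:function}(1). The numbers $c_e$ in Lemma \ref{lem:relation} have both signs, so the edges $f(e)$ are not all equal.

For a vertex or an edge $\sigma$ of $A$, let $K_\sigma$ be the algebraic closure of $k(u)$ in $k(W_\sigma)$. It is the function field of the curve in the Stein factorization of $u:W_\sigma\to\PP^1$. For $v\in\sigma$, restriction gives a finite extension $K_v\subset K_\sigma$.

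\begin{definition}
Let $K$ be the field of families $(g_v)_{v\in A}$, with $g_v\in K_v$, such that $g_v=g_w$ in $K_\sigma$ for each edge $\sigma\subset A$ with vertices $v,w$. Let $C_A$ be the smooth projective curve with function field $K$.
\end{definition}

Since $A$ is connected, we have $k(u)\subset K\subset K_v$ for each $v$. We get morphisms $W_\sigma\to C_A$, compatible with restriction, for all cells $\sigma\subset A$. The group $\Gamma_A$ acts on $K$ by permuting the indices. A subgroup of finite index fixes $u$, and $K$ is finite over $k(u)$. So the kernel $N_A$ of the action on $C_A$ has finite index in $\Gamma_A$.

For a point $x\in C_A$, let $\widehat K_x$ be the completion of $K$ at $x$. Let $\widehat W_\sigma$ be the formal completion of $W_\sigma$ along the fiber over $x$.

\begin{lemma}\label{lem:formal}
Let $g_v$, $v\in A$, be regular functions on $\widehat W_v$ which agree on $\widehat W_\sigma$ for all edges $\sigma\subset A$. Then they are the pull-backs of one element of $\widehat K_x$.
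\end{lemma}

\begin{proof}
Fix a vertex $v_0$. For a finite connected subgraph $B\subset A$ containing $v_0$, define the field $K_B\subset K_{v_0}$ in the same way as $K$. These fields are finite over $k(u)$, they decrease as $B$ grows, and their intersection is $K$. So for all large $B$ we have an exact sequence
$$0\to K\to\prod_{v\in B}K_v\to\prod_{\sigma\subset B}K_\sigma$$
of $K$-vector spaces. It stays exact after tensoring with $\widehat K_x$. By the theorem on formal functions, the regular functions on $\widehat W_\sigma$ form a subring of $K_\sigma\otimes_K\widehat K_x$, both for vertices and for edges. The lemma follows.
\end{proof}

\subsection{The character of a band}
Let $e$ be a band with stabilizer $\Gamma_e$ and with an end in $A$. Consider the integers $r$ such that $r\lambda_e$ is integral on the cells of $e$. A {\em trivialization of weight $r$} is a family of nowhere vanishing sections of the line bundles $\mathcal L_\tau(r\lambda_e)$, indexed by the cells $\tau$ of $e$ and compatible with restriction. Since $e$ is connected and the varieties $W_\tau$ are proper, it is unique up to $k^*$ if it exists.

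The weights of trivializations form a subgroup of $\Z$. We see below that this subgroup is non-zero. Let $r_e>0$ be its generator. The group $\Gamma_e$ acts on the trivializations of weight $r_e$ by a character $\chi_e:\Gamma_e\to k^*$. Using the other end of $e$ replaces $\lambda_e$ with $1-\lambda_e$ and $\chi_e$ with $\chi_e^{-1}$. Hence the group
$$N_e=\ker\chi_e$$
does not depend on the choice of the end.

The proof of the next statement adapts the classical argument which compares the multiplicity of a multiple fiber with the order of its normal bundle, cf.\ \cite{Ra}.

\begin{proposition}\label{prop:inertia}
Let $e$ be a band with an end in $A$.
\begin{enumerate}
\item All strata $W_\tau$, for cells $\tau$ of $e$, are mapped to one point $x_e\in C_A$.
\item Different bands at $A$ give different points.
\item The group $\Gamma_e$ acts on the cotangent line at $x_e$ by $\chi_e^q$, where $q$ is a power of $p$.
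\end{enumerate}
\end{proposition}

\begin{proof}
(1) Each cell $\tau$ of $e$ has a largest face $\sigma$ in $A$. The map $W_\tau\subset W_\sigma\to C_A$ is constant, because $u$ has a zero or a pole along $W_\tau$. Incident cells give the same point, and $e$ is connected.

(2) Put $x=x_e$. This point is a zero or a pole of $u$. So the fiber of $W_v$ over $x$ is the disjoint union of the supports of the divisors $D_{v,e'}$ with $x_{e'}=x$. Consider the formal functions equal to $1$ along $D_{v,e}$ and to $0$ along the other divisors. By Lemma \ref{lem:formal} they come from an idempotent of the field $\widehat K_x$. So there are no other divisors.

(3) Let $\varpi\in K$ be a uniformizer at $x$. Near $x$, the function $u$ is a unit times a power of $\varpi$. So near $D_{v,e}$ the divisor of $\varpi$ on $W_v$ is $rD_{v,e}$, where $r=n_e/\ord_xu>0$ does not depend on $v$. In particular, $r\lambda_e$ is integral on the cells of $e$. The function $\varpi$ generates $\mathcal L_v(r\lambda_e)$ near $D_{v,e}$, so it restricts to a trivialization $s$ of weight $r$. This trivialization depends linearly and equivariantly on the class of $\varpi$ in the cotangent line. Hence $\Gamma_e$ acts on that line by $\chi_e^q$ with $q=r/r_e$.

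Suppose that a prime $\ell\ne p$ divides $q$. Then $s=s_1^\ell$ for a trivialization $s_1$ of weight $r/\ell$. Near $D_{v,e}$, the $\ell$-th roots of $\varpi$ in $\mathcal L_v(r\lambda_e/\ell)\subset\OO_{W_v}$ form an \'etale covering. The family $s_1$ is a section of this covering over the support of $D_{v,e}$, which by (2) is the whole fiber over $x$. It extends uniquely to a regular function $g_v$ on $\widehat W_v$ with $g_v^\ell=\varpi$. By uniqueness, these functions agree on $\widehat W_\sigma$ for all edges $\sigma\subset A$. Lemma \ref{lem:formal} now shows that the uniformizer $\varpi$ is an $\ell$-th power in $\widehat K_x$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forest}(2)]
Let $e$ be a band at a junction $A$. By Proposition \ref{prop:inertia}(2), the group $N_A$ fixes $e$. Since $k^*$ has no $p$-torsion, part (3) shows that $N_e$ is the kernel of the action of $\Gamma_e$ on the cotangent line at $x_e$. Thus $N_A\subset N_e$, and $N_e$ has finite index in $\Gamma_e$.

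The finite group $N_e/N_A$ acts faithfully on $C_A$, fixes $x_e$, and acts trivially on the cotangent line there. It is therefore a $p$-group. This holds at both ends of every band.

Let $\gamma\in N_e$, and let $e'$ be an adjacent edge of $\G_f$ with common vertex $A$. Then $\gamma^{p^a}\in N_A\subset N_{e'}$ for some $a$. By induction on the distance from $e$, every edge of the component $S_Y$ containing $e$ is fixed by $\gamma^{p^b}$ for some $b$. So $N_e$ acts on each ball around $e$ through a finite $p$-group, and its closure in $\Aut(S_Y)$ is a pro-$p$ group.
\end{proof}

\end{document}
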